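\documentclass[a4paper,12pt,reqno]{amsart}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title[Monotone trapezoids]{Refined enumerations of alternating sign matrices: a short proof of Fischer's theorem on monotone $(d,m)$--trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A polynomial $\alpha(n;k_1,\ldots,k_n)$ counts the monotone triangles with bottom row $(k_1,\ldots,k_n)$. Fischer proved that, after a suitable specialization, its coefficients in a binomial basis count monotone trapezoids with given top and bottom row. Her proof passes through symmetries of alternating sign matrices and an enumeration of truncated monotone triangles. We give a proof that needs neither. An antisymmetry of $\alpha$ shows that the coefficients obey the same row--by--row recursion as the trapezoids, and a Laplace expansion gives the initial values.
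\end{abstract}

\maketitle

\section{Introduction}

For integer sequences $\bi=(i_1,\ldots,i_d)$ and $\bj=(j_0,\ldots,j_d)$, write $\bi\prec\bj$ if both are strictly increasing and
$$
j_0\le i_1\le j_1\le \cdots\le i_d\le j_d .
$$
A {\it monotone triangle} consists of rows of lengths $1,2,\ldots,n$, each in the relation $\prec$ to the row beneath it. Put $[n]=\{1,\ldots,n\}$. If the bottom row is $(1,\ldots,n)$, then the successive differences of the indicator vectors of the rows form an $n\times n$ {\it alternating sign matrix}: the non--zero entries of each row and column read $1,-1,1,\ldots,-1,1$. This correspondence is a bijection. Here is an example.
$$
\begin{array}{ccccccc}
 & & &2& & & \\
 & &1& &4& & \\
 &1& &3& &4& \\
1& &2& &3& &4
\end{array}
\qquad\qquad
\begin{pmatrix}0&1&0&0\\ 1&-1&0&1\\ 0&0&1&0\\ 0&1&0&0\end{pmatrix}
$$
The product formula for the number of these matrices, conjectured by Mills, Robbins and Rumsey, was first proved by Zeilberger \cite{zeilberger}; see \cite{bressoud} for the history.

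\medskip

Fixing several top and bottom rows of the matrix leads to {\it monotone $(d,m)$--trapezoids}. They are defined like monotone triangles, except that the rows have lengths $d,d+1,\ldots,m$. We allow $d=0$, in which case the top row is empty and imposes no condition.

\medskip

We use the operators $E_xp(x)=p(x+1)$, $\Delta_x=E_x-\id$ and $\delta_x=\id-E_x^{-1}$. By Fischer's operator formula \cite{triangle,simplified}, the number of monotone triangles with bottom row $k_1<\cdots<k_n$ is given by the polynomial\footnote{The factors equal $\id+E_{k_p}E_{k_q}-E_{k_p}$. In formula (1.1) of the preprint version of \cite{trapezoids}, the last term is misprinted as $E_{k_q}$, as the case $n=2$ shows.}
\begin{equation}
\label{operator}
\alpha(n;k_1,\ldots,k_n)=\Biggl(\,\prod_{1\le p<q\le n}(E_{k_q}+\Delta_{k_p}\Delta_{k_q})\Biggr)
\det_{1\le p,q\le n}\binom{k_p}{q-1}.
\end{equation}
The determinant is $\prod_{p<q}(k_q-k_p)/(q-p)$, and $\alpha$ has degree less than $n$ in each variable. The polynomials
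$$
b_j(x)=\binom{x+j-2}{j-1},\qquad j\in[n],
$$
form a basis of the polynomials of degree less than $n$. So for $c,d\ge0$ with $c+d\le n$ there are unique numbers $A(n;\bs;\bi)$ such that
\begin{multline}
\label{expansion}
\alpha(n;k_1,\ldots,k_c,c+1,\ldots,n-d,k_{n-d+1},\ldots,k_n)\\
=\sum_{\bs\in[n]^c}\sum_{\bi\in[n]^d}A(n;\bs;\bi)
\prod_{l=1}^c b_{s_l}(c+1-k_{c+1-l})\prod_{l=1}^d b_{i_l}(k_{n-d+l}-n+d).
\end{multline}
Since $b_s(c+1-k)=(-1)^{s-1}\binom{k-c-1}{s-1}$, this is exactly the expansion studied in \cite{trapezoids}. We give a new proof of the main result of that paper.

\begin{theo}[Fischer]
\label{main}
Let $c+d\le n$, and let $\bs\in[n]^c$ and $\bi\in[n]^d$ be strictly increasing. Then $A(n;\bs;\bi)$ counts the monotone $(d,n-c)$--trapezoids whose top row is $\bi$ and whose bottom row is the increasing arrangement of $[n]\setminus\{s_1,\ldots,s_c\}$.
\end{theo}

The case $c=0$ was conjectured by Fischer and Romik \cite[Conjecture~7]{fischerromik}, who proved it for $d=2$. The proof in \cite{trapezoids} has two parts. First, rotations and reflections of alternating sign matrices turn the trapezoids into monotone triangles with truncated diagonals and relaxed inequalities at the cuts. Second, these arrays are enumerated by iterated differences of $\alpha$, using a recursively defined summation operator. The second part was later extended to weighted counts \cite{gog}. We know of no earlier proof of the theorem that avoids the truncated triangles.

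\medskip

Our proof uses no bijection and no auxiliary class of arrays. Deleting the top row gives an obvious recursion for the trapezoids, and we check it for the coefficients. That is, for strictly increasing $\bs$ and $\bi$ we show
\begin{align}
A(n;\bs;\bi)&=\sum_{\bj\in[n]^{d+1},\ \bi\prec\bj}A(n;\bs;\bj)&&\text{if } c+d<n,\label{recursion}\\
A(n;\bs;\bi)&=\begin{cases}1&\text{if $\bs$ and $\bi$ have no common entry,}\\0&\text{otherwise}\end{cases}&&\text{if } c+d=n.\label{initial}
\end{align}
Section~\ref{properties} reads off two properties of $\alpha$ from \eqref{operator}. The first gives \eqref{recursion} in Section~\ref{step}, and the second gives \eqref{initial} in Section~\ref{completion}. Throughout, $\alpha$ means the explicit polynomial \eqref{operator}. That it counts monotone triangles is quoted as known in \cite{trapezoids}. The same two properties yield this fact as well, and we include the argument in Section~\ref{formula}, so that nothing rests on a citation.

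\section{Which properties of $\alpha$ are needed?}
\label{properties}

Both observations in this section appear in the proof of \cite[Lemma~2]{simplified}. Let $n\ge2$. The first is that, for $1\le p<n$,
\begin{equation}
\label{anti}
(E_{k_p}+\Delta_{k_p}\Delta_{k_{p+1}})\,\alpha(n;k_1,\ldots,k_n)\ \text{ is antisymmetric in $k_p$ and $k_{p+1}$.}
\end{equation}
Indeed, the additional factor makes the operator in \eqref{operator} symmetric in these two variables, while the determinant is antisymmetric.

\medskip

For the second, set
$$
F(x_1,\ldots,x_{n-1})=\Biggl(\,\prod_{1\le p<q\le n-1}(E_{x_q}+\Delta_{x_p}\Delta_{x_q})\Biggr)
\det_{1\le p,q\le n-1}\binom{x_p}{q}.
$$
As $\Delta_x\binom{x}{q}=\binom{x}{q-1}$, we have
\begin{equation}
\label{primitive}
\Delta_{x_1}\cdots\Delta_{x_{n-1}}F=\alpha(n-1;x_1,\ldots,x_{n-1}).
\end{equation}
Expand the determinant in \eqref{operator} along its first column, which consists of ones. The $r$--th minor does not involve $k_r$. On it, the operator factors indexed by $(p,r)$ act as the identity, and those indexed by $(r,q)$ act as $E_{k_q}$. Hence
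\begin{equation}
\label{laplace}
\begin{gathered}
\alpha(n;k_1,\ldots,k_n)=F_1+\cdots+F_n,\\
\text{where}\quad F_r=(-1)^{r-1}F(k_1,\ldots,k_{r-1},k_{r+1}+1,\ldots,k_n+1).
\end{gathered}
\end{equation}

\section{From top rows of length $d$ to top rows of length $d+1$}
\label{step}

Here we prove \eqref{recursion}. Let $c+d<n$, fix $\bs$, and abbreviate $a(\bj)=A(n;\bs;\bj)$ for $\bj=(j_0,\ldots,j_d)\in[n]^{d+1}$. Put $x_l=k_{n-d+l}-n+d+1$ for $0\le l\le d$. In the expansion \eqref{expansion} for the pair $(c,d+1)$, the coefficient of $\prod_l b_{s_l}(c+1-k_{c+1-l})$ is
$$
G(x_0,\ldots,x_d)=\sum_{\bj\in[n]^{d+1}}a(\bj)\,b_{j_0}(x_0)\cdots b_{j_d}(x_d).
$$
The expansion for $(c,d)$ says that $A(n;\bs;\bi)$ is the coefficient of $\prod_{l=1}^d b_{i_l}(x_l-1)$ in $G(1,x_1,\ldots,x_d)$. Now $b_j(1)=1$, and Pascal's rule gives
\begin{equation}
\label{pascal}
E_xb_j(x)=\sum_{t=1}^{j}b_t(x),\qquad \Delta_xb_j(x)=\sum_{t=1}^{j-1}b_t(x).
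\end{equation}
The first of these identities, with $x=x_l-1$, yields
\begin{equation}
\label{orthant}
A(n;\bs;\bi)=\sum_{j_0=1}^n\ \sum_{j_1=i_1}^n\cdots\sum_{j_d=i_d}^n a(\bj).
\end{equation}
It remains to see that the terms with $\bi\not\prec\bj$ cancel.

\medskip

Let $1\le l\le d$ and $t\in[n]$. Since $E_x+\Delta_x\Delta_y=\id+\Delta_xE_y$, property \eqref{anti} shows that $(\id+\Delta_{x_{l-1}}E_{x_l})G$ is antisymmetric in $x_{l-1}$ and $x_l$. In this polynomial, every basis element containing the factor $b_t(x_{l-1})b_t(x_l)$ therefore has coefficient zero. By \eqref{pascal} this means that, for any fixed values of the other entries of $\bj$,
\begin{equation}
\label{zero}
\sum_{(j_{l-1},j_l)\in B_t}a(\bj)=0,\qquad
B_t=\{(t,t)\}\cup\{(u,v)\in[n]^2: u>t,\ v\ge t\}.
\end{equation}

\medskip

For a sequence $\bj$ occurring in \eqref{orthant}, call a position $l\in[d]$ {\it bad} if $(j_{l-1},j_l)\in B_{i_l}$. As $j_l\ge i_l$, this says that $j_{l-1}>i_l$ or $j_{l-1}=j_l=i_l$. Thus $\bi\prec\bj$ if and only if no position is bad.

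Group the sequences that have a bad position according to the smallest such position $l$ and the entries other than $j_{l-1},j_l$. Within a group, $(j_{l-1},j_l)$ runs through all of $B_{i_l}$. This is clear for $l=1$. For $l>1$, every pair in $B_{i_l}$ has $j_{l-1}\ge i_l>i_{l-1}$. So it is admissible in \eqref{orthant}, and position $l-1$ is bad precisely if $j_{l-2}>i_{l-1}$, whichever pair is chosen. Earlier positions do not involve the pair. By \eqref{zero} each group contributes zero, and \eqref{recursion} follows.

\medskip

To illustrate the cancellation, here are the numbers $A(5;-;j_0,j_1)$, taken from \cite{fischerromik}, with rows indexed by $j_0$.
$$
\left(\begin{array}{rr|rrr}
0&7&14&14&7\\
-7&7&23&26&14\\
-21&-2&\mathbf{16}&23&14\\
7&-7&\mathbf{-2}&\mathbf{7}&\mathbf{7}\\
-42&-35&\mathbf{-21}&\mathbf{-7}&\mathbf{0}
\end{array}\right)
$$
By \eqref{orthant}, $A(5;-;3)$ is the sum of the entries to the right of the line. The bold entries are those indexed by $B_3$, and they add up to $0$. The other eight are those with $(3)\prec(j_0,j_1)$, and they add up to $135$.

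\section{Completion of the proof of Theorem~\ref{main}}
\label{completion}

We turn to \eqref{initial}. Let $c+d=n$ and
$$
D_{\bs,\bi}=\prod_{l=1}^c(-\Delta_{k_{c+1-l}})^{s_l-1}\prod_{l=1}^d\delta_{k_{c+l}}^{\,i_l-1}.
$$
We have $b_1=1$, while $\delta_xb_j=b_{j-1}$ and $b_j(0)=0$ for $j>1$. So $(\delta_x^{t-1}b_j)(0)$ is $1$ if $t=j$ and $0$ otherwise. Moreover, $-\Delta_k$ acts as $\delta_x$ on functions of $x=c+1-k$. Consequently, $A(n;\bs;\bi)$ is the case $m=c$ of
\begin{equation}
\label{value}
D_{\bs,\bi}\,\alpha(n;k_1,\ldots,k_n)\Big|_{k_1=\cdots=k_c=m+1,\ k_{c+1}=\cdots=k_n=m}.
\end{equation}

We show by induction on $n$ that, for every integer $m$, this value is $1$ if $\bs$ and $\bi$ have no common entry and $0$ otherwise. For $n=1$ this holds because $\alpha(1;k_1)=1$. For $n\ge2$, insert \eqref{laplace}. The term $F_r$ does not involve $k_r$, so it is annihilated if $D_{\bs,\bi}$ contains a difference in $k_r$. As $\bs$ and $\bi$ increase strictly, the only terms that can survive are $F_c$, if $s_1=1$, and $F_{c+1}$, if $i_1=1$.

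\begin{itemize}
\item {\it Neither sequence contains $1$.} No term survives. Also, the $n$ entries of $\bs$ and $\bi$ lie in $\{2,\ldots,n\}$, so there is a common entry.

\item {\it Both sequences contain $1$.} The operator $D_{\bs,\bi}$ involves neither $k_c$ nor $k_{c+1}$, and $F_c+F_{c+1}$ vanishes identically when $k_c=k_{c+1}+1$. So \eqref{value} is $0$.

\item {\it Exactly one sequence contains $1$.} Delete this entry and lower all other entries by $1$. This gives sequences $\bs',\bi'$ in $[n-1]$ of total length $n-1$, which have a common entry if and only if $\bs,\bi$ do. A single term $F_r$ survives, and $D_{\bs,\bi}$ has the factor $\prod_{p<r}(-\Delta_{k_p})\prod_{q>r}\delta_{k_q}$. Applying this factor first, and using $\delta_xE_x=\Delta_x$ and \eqref{primitive}, we obtain
$$
D_{\bs,\bi}F_r=\bigl(D_{\bs',\bi'}\,\alpha(n-1;\,\cdot\,)\bigr)(k_1,\ldots,k_{r-1},k_{r+1},\ldots,k_n).
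$$
The induction hypothesis applies, with the same $m$.
\end{itemize}
This proves \eqref{initial}.

\medskip

The numbers of trapezoids in Theorem~\ref{main} also satisfy \eqref{recursion} and \eqref{initial}. If $c+d<n$, classify the trapezoids by their second row $\bj$, whose entries lie in $[n]$ because those of the bottom row do. If $c+d=n$, there is only one row, and it must be both $\bi$ and the complement of $\bs$. The theorem follows by induction on $n-c-d$. \qed

\section{A proof of the operator formula}
\label{formula}

The following is the argument of \cite{simplified}, with inclusion--exclusion in place of the induction in Lemma~1 there; see also \cite{short}. Let $n\ge2$ and let $\bk=(k_1,\ldots,k_n)$ be a strictly increasing integer sequence. To see that $\alpha$ counts monotone triangles, it suffices to show $\sum_{\bx\prec\bk}\alpha(n-1;\bx)=\alpha(n;\bk)$. By \eqref{primitive} and \eqref{laplace}, this reads
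\begin{equation}
\label{telescope}
\sum_{\bx\prec\bk}\Delta_{x_1}\cdots\Delta_{x_{n-1}}F(\bx)=F_1+\cdots+F_n.
\end{equation}
For a word $w\in\{L,U\}^{n-1}$, evaluate $F$ at $x_p=k_p$ if $w_p=L$ and at $x_p=k_{p+1}+1$ if $w_p=U$, and multiply by $-1$ for each letter $L$. Call the result $F[w]$.

\medskip

The sum in \eqref{telescope} is over the integer points of the box $k_p\le x_p\le k_{p+1}$ that avoid the coincidences $x_p=x_{p+1}=k_{p+1}$, $p\in[n-2]$. For inclusion--exclusion, impose these coincidences for all $p$ in a set $Z$. As $\bk$ increases strictly, only sets without consecutive elements occur. The sum over each free coordinate $x_p$ telescopes to the two choices $w_p=U$ and $w_p=L$. Next, the proof of \eqref{anti} applies equally to $F$. For $p\in Z$ it gives $\Delta_{x_p}\Delta_{x_{p+1}}F=-E_{x_p}F$ at $x_p=x_{p+1}=k_{p+1}$, identically in the other variables. This is the choice $w_pw_{p+1}=UL$, sign included. So the left--hand side of \eqref{telescope} equals
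$$
\sum_{w}F[w]\sum_{Z\subseteq\{p\,:\,w_pw_{p+1}=UL\}}(-1)^{|Z|}
=\sum_{r=1}^nF[L^{r-1}U^{n-r}]=F_1+\cdots+F_n,
$$
as required.

\section{Remarks}

The new step in this paper is the cancellation in Section~\ref{step}. For the conjecture of Fischer and Romik it is nearly the whole proof. When $c=0$, the only initial value is $A(n;-;1,\ldots,n)$. This is $1$ because $\alpha$ equals $\det(b_q(k_p))$ plus terms of lower total degree.

\medskip

Several ingredients have antecedents. Property \eqref{anti} goes back to \cite{triangle}. For $c=0$ it was translated in \cite{linear} into six--term relations among the coefficients, as part of a linear system conjectured to determine them. Equation \eqref{zero} is a summed form of such relations. Extracting coefficients by differences, as in \eqref{value}, is standard and is also done in \cite{trapezoids}, and the passage from $n$ to $n-1$ in Section~\ref{completion} corresponds to a special case of the difference identity (4.1) there. Finally, the use of a relation between two adjacent variables to remove unwanted terms from a sum over interlacing sequences is familiar from the Bethe ansatz for square ice \cite{lieb}. In Section~\ref{formula} this mechanism acts on the arguments of $\alpha$, whereas in Section~\ref{step} it acts on the indices of its coefficients.

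\end{document}
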